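\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Trr}{\operatorname{Tr}_{\rm res}}
\newcommand{\dv}[1]{\bigl[#1\bigr]_{\rm div}}
\newcommand{\fl}[1]{\langle #1\rangle}

\title{On wave function renormalization and the nucleon pole\\
to all orders in heavy fermion effective field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the residue and the position of the nucleon pole in heavy baryon
chiral perturbation theory. The Z--factor which Steininger, Mei{\ss}ner and
Fettes constructed to fourth order is shown to exist, with the same properties,
at every order in the loop and $1/m$ expansions. The light fields alone suffice
to compute it, also after field redefinitions. We then extend their one--loop
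logarithm in the mass shift to any number of loops: the leading logarithms of
$m_N^4$ are those of the vacuum expectation value of a local mesonic operator.
At lowest order this proves a conjecture of Bijnens and Vladimirov, which had
been verified to four loops. Our formula goes beyond the conjecture, since it
holds to all orders in $1/m$ and in the low--energy constants.
\end{abstract}

\section{Introduction}

At low energies a nucleon is a nearly static source of pions. Heavy baryon
chiral perturbation theory (HBCHPT)~\cite{jm,bkkm} exploits this by choosing a
four--velocity $v$, keeping the ``light'' half of the nucleon spinor and
expanding in the inverse nucleon mass $1/m$. One gains a power counting in small
momenta $q$, but Lorentz invariance is no longer manifest. This affects both
numbers that characterize the nucleon pole, its residue $Z_N$ and its
position $m_N$.

Ecker and Moj\v zi\v s~\cite{em} pointed out that the sources of the ``heavy''
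half of the spinor enter $Z_N$. Steininger, Mei{\ss}ner and Fettes
(SMF)~\cite{smf} then constructed a Z--factor which
\begin{enumerate}
\item[1)] does not depend on $v$,
\item[2)] refers to the physical fields only,
\item[3)] equals one at tree level, and
\item[4)] is insensitive to the direction in which the mass shell is approached.
\end{enumerate}
They worked to order $q^4$. They expected the scheme to extend further, but
loops attached to the heavy sources set in at order $q^5$ and were not treated.
Field redefinitions were left open, and were analysed to order $q^4$ by Kambor
and Moj\v zi\v s~\cite{km}. In covariant schemes, $Z_N$ is by now known at the
leading two--loop order~\cite{bggm}.

SMF also gave the mass shift to order $M^4$, with $M$ the lowest order pion mass.
Two--loop results followed~\cite{mb,sdgs,recent}. The highest orders were
reached by Bijnens and Vladimirov~\cite{bv,vb}, who computed the coefficients of
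$M^{2n+2}\ln^nM$ up to $n=4$, the last one from nearly $10^4$ diagrams. They
found that all higher powers of the axial coupling cancel between the
self--energy and the Z--factor, and that the remainder follows from the
logarithms of the pion mass. They conjectured this for all $n$ and suspected
Lorentz invariance to be responsible, but could not prove it~\cite{vb,bkv}. We
know of no later proof.

In this paper we treat both parameters of the pole to all orders. For the
residue, we complete the SMF scheme. For the position, we derive an all--loop
formula, eq.~(\ref{master}), whose first term is the conjecture of~\cite{bv}. The
idea is to close the nucleon line. The logarithmic divergence of the closed loop
is a local functional of the pion field which equals the fourth power of the
mass in the vacuum. We show that it is renormalized like an operator of the
purely mesonic theory.

Section~\ref{sec:eft} puts the heavy mass expansion into covariant form.
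Section~\ref{sec:Z} deals with wave function renormalization. The formula for
the pole position is derived in sec.~\ref{sec:LL} and evaluated in
sec.~\ref{sec:mass}. Section~\ref{sec:sum} contains the summary. The identity on
which the derivation rests is proven in app.~\ref{app:id}, and an independent
two--loop check is given in app.~\ref{app:check}. All statements are meant order
by order in perturbation theory.

\section{Heavy nucleon effective field theory in covariant form}
\label{sec:eft}

We consider two flavors in the isospin limit, with $M>0$. In the standard
notation~\cite{fmms}, the Lagrangian is
$\frac{F^2}{4}\fl{u\cdot u+\chi_+}+\ldots+\bar\Psi{\cal D}\Psi$, where
\begin{align}
{\cal D}={}&i\slashed\nabla-m+\frac g2\,\slashed u\gamma_5+c_1\fl{\chi_+}
-\frac{c_2}{4m^2}\bigl(\fl{u_\mu u_\nu}\nabla^\mu\nabla^\nu+{\rm h.c.}\bigr)
\nonumber\\
&+\frac{c_3}{2}\fl{u\cdot u}+\frac{ic_4}{4}\sigma^{\mu\nu}[u_\mu,u_\nu]+\ldots
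\label{D}
\end{align}
and $\nabla_\mu=\partial_\mu+\Gamma_\mu$. Here $m$, $g$ and $F$ refer to the
chiral limit and $\fl{\ldots}$ is the flavor trace. The omitted terms in
${\cal D}$ carry at least three pion derivatives or powers of $M$. Loops are
regularized dimensionally, with a covariant prescription for the Dirac algebra.

The projectors $P_\pm=(1\pm\slashed v)/2$ split $e^{imv\cdot x}\Psi$ into the
light field $H$ and the heavy field $h$. In this basis~\cite{bkkm,mrr},
\begin{equation}
{\cal D}=\begin{pmatrix}A&B'\\B&-C\end{pmatrix},\qquad
P_+{\cal D}^{-1}P_+=T^{-1},\qquad T=A+B'C^{-1}B\,.
\label{block}
\end{equation}
The HBCHPT Lagrangian is $\bar HTH$, with $C^{-1}$ expanded in $1/m$. The
generating functional of SMF, which includes the heavy sources, is the complete
block inverse ${\cal D}^{-1}$ expanded in the same way. Its Green functions are
therefore the relativistic graphs without closed nucleon loops, with the
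integrands expanded for $p=mv+k$ and for small $k$ and pion momenta.

This expansion can be done in two steps. Route $p$ along the nucleon line, and
let $l$ be the sum of the other momenta in a given nucleon propagator. First
write
\begin{equation}
\frac{1}{(p+l)^2-m^2+i0}=\sum_{j\ge0}
\frac{(-l^2)^j}{(p^2-m^2+2p\cdot l+i0)^{j+1}}\,.
\label{soft}
\end{equation}
The resulting integrals depend on the parameters $p^2-m^2$ and $p_\mu$. Second,
Taylor expand in these parameters around $2m\,v\cdot k$ and $mv_\mu$. Together,
the two steps give the heavy baryon integrand, because the expansion of a
rational function under $(k,l)\to(\lambda k,\lambda l)$ is unique. The second
step is a differentiation with respect to parameters, so it commutes with
dimensionally regularized integration. The first step does not involve $v$.

Thus, at any number of loops, the Green functions of the physical sources are
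Lorentz covariant, and $v$ enters only when they are re--expanded in $k$. The
expansion~(\ref{soft}) is familiar from infrared
regularization~\cite{et,bl,sdgs}, and the independence of $v$ is
reparametrization invariance~\cite{lm}.

\section{Wave function renormalization to all orders}
\label{sec:Z}

Let ${\cal G}$ be the two--point function of the physical sources and $S_H$ that
of the light field, with factors of $i$ removed. We establish four statements,
valid at every order.
\begin{enumerate}
\item[(A)] There is a constant $Z_N$ obeying conditions 1)--4) such that
\begin{equation}
{\cal G}=a(p^2)\,\slashed p+b(p^2)
=Z_N\,\frac{\slashed p+m_N}{p^2-m_N^2}+\text{regular}\,.
\label{A}
\end{equation}
\item[(B)] The light propagator is
\begin{equation}
S_H=\bigl(a(p^2)\,v\cdot p+b(p^2)\bigr)P_+
=Z_N\,\frac{v\cdot p+m_N}{p^2-m_N^2}\,P_++\text{regular}\,.
\label{B}
\end{equation}
\item[(C)] Let $\hat T$ be a Green function of the light fields, amputated with
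$S_H$. With $\bar uu=1$, the relativistic amplitude is
\begin{equation}
{\cal M}=Z_N\,\bar u(p')P_+\hat TP_+u(p)\,.
\label{C}
\end{equation}
\item[(D)] Let $H'=(1+X)H$, where $X$ is local, has positive chiral order and
respects rotations, parity and isospin. The propagator of $H'$ has the
pole~(\ref{B}), with $Z_N$ replaced by a scalar function $z(v\cdot p)$. In terms
of the new fields, eq.~(\ref{C}) holds with
$Z_N\to\sqrt{z(v\cdot p')\,z(v\cdot p)}$, up to the phases of the external states.
\end{enumerate}

By sec.~\ref{sec:eft} and parity,
${\cal G}^{-1}=\alpha(p^2)\slashed p-\beta(p^2)$, with $\alpha=1+O(q^2)$ and
$\beta=m+O(q^2)$. Both functions are analytic near $p^2=m^2$, the $\pi N$
threshold being a distance $O(q)$ away. Hence $\alpha^2p^2-\beta^2$ has a simple
zero at some $p^2=m_N^2$, where $\beta=\alpha m_N$. This gives eq.~(\ref{A}).
Conditions 1) and 2) are then manifest, and 4) holds because $a$ and $b$ depend
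on one variable only. At tree level $\alpha=1$ and $\beta$ is constant, which
gives 3).

Equation~(\ref{block}) holds in every pion background. Averaging over the pions
gives $S_H=P_+{\cal G}P_+$, and $P_+\slashed pP_+=v\cdot p\,P_+$ gives (B).

Consequently, the loops attached to the heavy sources never have to be computed.
Their whole effect is to replace $v\cdot p$ by $\slashed p$ in eq.~(\ref{B}). For
$k=\omega v$ the pole term of $S_H$ is $Z_NP_+/(\omega+m-m_N)$, so that
\begin{equation}
Z_N^{-1}=\frac{d}{d\omega}\,S_H^{-1}(\omega v)\Big|_{\omega=m_N-m}
\label{Zrest}
\end{equation}
is exact. For general $k$, the residue of $S_H$ in the variable $\sqrt{p^2}$ is
${\cal N}^2Z_N$, where ${\cal N}^2=(v\cdot p+m_N)/2m_N$. This is the relation
$Z_N^{\rm Pauli}={\cal N}^2Z_N^{\rm Dirac}$, which SMF found at one loop.

For (C), write the Green function of the physical sources as
${\cal G}(p')\,\hat\Gamma\,{\cal G}(p)$, so that
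${\cal M}=Z_N\bar u(p')\hat\Gamma u(p)$. By eq.~(\ref{block}),
\begin{equation}
P_+\,{\cal G}(p')\,\hat\Gamma\,{\cal G}(p)\,P_+=S_H(p')\,\hat T\,S_H(p)\,.
\end{equation}
With $\Lambda=\sum u\bar u=(\slashed p+m_N)/2m_N$, the residues of the double pole give
\begin{equation}
P_+\Lambda'\,\hat\Gamma\,\Lambda P_+=P_+\Lambda'\,P_+\hat TP_+\,\Lambda P_+\,.
\end{equation}
We multiply by $\bar u(p')$ and $u(p)$ and use
$\Lambda P_+u={\cal N}^2u$. This leaves
$\bar u\hat\Gamma u=\bar uP_+\hat TP_+u$, which is (C).

For (D), the Jacobian of a local redefinition is one in dimensional
regularization. The Green functions of the new Lagrangian are thus those of the
composite operator $(1+X)H$ in the old one. A pole in a nucleon leg arises only
from graphs in which a single nucleon line separates this operator from the rest.
Each leg is therefore multiplied by the irreducible vertex of the operator, or by
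its conjugate. In the frame $v=(1,\vec0\,)$, rotations and isospin restrict the
on--shell vertex to $x(\vec p^{\,2})+y(\vec p^{\,2})\,\vec\sigma\cdot\vec p$, and
parity sets $y=0$. Hence $z=|x|^2Z_N$, while the amputated function is divided by
one factor $x$ or $x^*$ per leg. This proves (D).

As an example, take the Lagrangian without equation of motion terms. To order
$q^4$ its light propagator has the pole $2m\hat Z/(p^2-m_N^2)$, see eq.~(4.10)
of~\cite{km}. With $p=m_Nv+Q$, (D) gives at once
\begin{equation}
z=\frac{2m\hat Z}{v\cdot p+m_N}
=\hat Z-\frac{m_N-m}{m_N}+\frac{Q^2}{4m_N^2}+O(q^4)\,.
\end{equation}
This is eq.~(4.19) of~\cite{km}, where it was obtained from the heavy sources.

\section{The position of the pole}
\label{sec:LL}

Let $\mu$ be the renormalization scale and $t=\ln(\mu^2/M^2)$. By leading
logarithms (LL) we mean all terms in which the power of $t$ equals the number of
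loops, whatever the vertices. We now work in Euclidean space, with the action
\begin{equation}
S[\phi]+\int d^4x\,\bar\Psi D[\phi]\Psi\,,\qquad D=D_0+V\,,\qquad
D_0=i\slashed p+m\,,
\end{equation}
where $\phi$ is the pion field. We set $\Omega=p^2+m^2$.

Consider a closed nucleon loop, Taylor expanded in the external momenta and in
$M$. Its integrand consists of terms $J(p)=\text{polynomial}/\Omega^n$. Let
$\bar J(s)$, with $s=p^2$, be the average over the directions of $p$, and define
\begin{equation}
\res J=\mathop{\rm Res}_{s=-m^2}\,s\bar J(s)
=\text{coefficient of $s^{-2}$ in $\bar J(s)$ at large $s$}\,.
\label{res}
\end{equation}
We write $\Trr$ for the functional trace with $\int d^4p/(2\pi)^4$ replaced by
$\res$. This is the noncommutative residue of Wodzicki and
Guillemin~\cite{wod}. The derivative of a homogeneous function of degree $-3$ has
zero angular average in four dimensions. Hence $\res$ is invariant under shifts
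of $p$, and $\Trr$ is cyclic. We define the local mesonic functional
\begin{equation}
R[\phi]=\int d^4x\;m^4-\tfrac12\Trr\ln\bigl(1+D_0^{-1}V\bigr)\,,\qquad
\delta R=-\tfrac12\Trr\bigl(D^{-1}\delta D\bigr)\,.
\label{R}
\end{equation}
It is an auxiliary object; HBCHPT itself has no closed nucleon loops.

Our result is the following. {\it Let $M_\pi^2(t;\eta)$ be the LL pion mass of the
purely mesonic theory with action $S+\eta R$, and let $m_{\rm tree}$ be the tree
level nucleon mass. Then, to all loops and all orders in $1/m$,}
\begin{equation}
\boxed{\;m_N^4\big|_{\rm LL}=m_{\rm tree}^4-\frac{3}{64\pi^2}\,
\frac{\partial}{\partial\eta}\int_0^tdt'\,M_\pi^4(t';\eta)\,\Big|_{\eta=0}\;}
\label{master}
\end{equation}
The derivation has four steps.

\paragraph{The one--loop flow.}
We use a known theorem~\cite{rg}, applied to HBCHPT in~\cite{bv}. If local
counterterms make all irreducible functions finite, the LL of a pole mass are
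given by its tree level expression, with all couplings evolved from $\mu$ to $M$
by the one--loop $\beta$--functions. The reason is that the mass does not depend
on $\mu$, and that at $\mu=M$ the loops contain no logarithms, $M$ being their
only scale. The theorem applies to the expansion~(\ref{soft}), since by
sec.~\ref{sec:eft} this is a local heavy baryon theory with $h$ kept as an
auxiliary field. Only poles of one--loop graphs enter, so the algebra can be done
in four dimensions.

To find such a pole, one expands the integrand $X$ as in eq.~(\ref{soft}), and
further in $\Omega$, $M$ and the external pion momenta. Let $\dv{X}$ be
$1/16\pi^2$ times the coefficient of $|l|^{-4}$ in the average over the
directions of the loop momentum $l$. The graph then contains $\dv{X}\ln\mu^2$.
Indices $i,j$ denote functional derivatives with respect to $\phi$, and
$G^{ij}=G^{ji}$ is the inverse of $S_{,ij}$. The one--loop effective action gives
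\begin{align}
\partial_tS&=\tfrac12\dv{\Tr\ln S_{,ij}}\,,\label{flowS}\\
\partial_tD&=\dv{\tfrac12G^{ij}D_{,ij}-G^{ij}D_{,i}D^{-1}D_{,j}}\,.\label{flowD}
\end{align}
These equations have a unique solution $S_t$, $D_t$ as a power series in $t$. Let
$R_t$ be the functional~(\ref{R}) built from $D_t$. Appendix~\ref{app:id} shows
that these series are well defined.

\paragraph{The vacuum value of $R$.}
At $\phi=0$ we have $D_t=i\alpha(s)\slashed p+\beta(s)$, with $\alpha$ and $\beta$
power series in $\Omega$. The tree level pole $m_t$ is defined by
$\alpha^2s+\beta^2=(s+m_t^2)\,U(s)$, where $U=1+\ldots$ is again a power series
in $\Omega$. The trace over spin and isospin gives
\begin{equation}
\tr\ln(D_0^{-1}D_t)=4\ln\Bigl(1+\frac{m_t^2-m^2}{\Omega}\Bigr)+4\ln U\,.
\end{equation}
The factor $U$ contains the wave function renormalization. It has no pole and
drops out of eq.~(\ref{res}). Since $\res\Omega^{-1}=-m^2$, $\res\Omega^{-2}=1$
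and higher powers give zero, the first term yields $-2(m_t^4-m^4)$. Thus
\begin{equation}
R_t[0]=\int d^4x\;m_t^4\,,\qquad m_t=m_N\big|_{\rm LL}\,.
\label{Rvac}
\end{equation}
The inverse pion propagator factorizes in the same way, into $l^2+M_\pi^2(t)$ and
an invertible power series in $l^2$. Writing
$S_t[0]=\int d^4x\,\varepsilon(t)$, eq.~(\ref{flowS}) gives for three pions
\begin{equation}
\partial_t\varepsilon=-\frac{3}{64\pi^2}\,M_\pi^4(t)\,.
\label{eps}
\end{equation}

\paragraph{The flow of $R$.}
From eqs.~(\ref{R}) and (\ref{flowD}),
\begin{align}
\partial_tR&=-\tfrac14\Trr\Bigl(D^{-1}\dv{G^{ij}D_{,ij}}\Bigr)+\tfrac12I_1\,,\\
\tfrac12\dv{G^{ij}R_{,ij}}&=-\tfrac14\dv{G^{ij}\Trr(D^{-1}D_{,ij})}+\tfrac14I_0\,,
\end{align}
where
\begin{align}
I_1&=\Trr\Bigl(D^{-1}\dv{G^{ij}D_{,i}D^{-1}D_{,j}}\Bigr)\,,\\
I_0&=\dv{G^{ij}\Trr\bigl(D^{-1}D_{,i}D^{-1}D_{,j}\bigr)}\,.
\end{align}
The two tadpole terms are equal, since in them $l$ does not pass through a
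nucleon propagator.

The terms $I_0$ and $I_1$ come from the same graphs, in which a pion line divides
the nucleon loop into two arcs. In $I_0$ the nucleon loop is evaluated first. In
$I_1$ the loop formed by the pion and one arc is evaluated first. Let $I_2$ be the
corresponding expression for the other arc. By cyclicity and the symmetry of
$G^{ij}$, the sums over all graphs obey $I_2=I_1$. In app.~\ref{app:id} we prove
that, graph by graph,
\begin{equation}
I_0=I_1+I_2\,.
\label{id}
\end{equation}
Therefore $I_0=2I_1$, and
\begin{equation}
\partial_tR=\tfrac12\dv{G^{ij}R_{,ij}}\,.
\label{flowR}
\end{equation}
This equation is linear, and the nucleon no longer appears in it.

\paragraph{Reduction to the pion mass.}
Equation~(\ref{flowR}) is the linearization of eq.~(\ref{flowS}). To first order
in $\eta$, the solution of the mesonic flow which starts from $S+\eta R$ is
therefore $S_t+\eta R_t$. At $\phi=0$ this says
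$m_t^4=\partial_\eta\varepsilon(t;\eta)|_{\eta=0}$, by eq.~(\ref{Rvac}).
Integrating eq.~(\ref{eps}) gives eq.~(\ref{master}).

\section{The leading logarithms of the nucleon mass}
\label{sec:mass}

We first need $R$ to order $q^2$. For this purpose $u_\mu$ and $\Gamma_\mu$ can be
treated as constant. Apart from the traceless $c_4$ term,
\begin{equation}
V=\slashed\Gamma-\frac{ig}{2}\slashed u\gamma_5+Y\,,\qquad
Y=-c_1\fl{\chi_+}-\frac{c_2}{2m^2}\fl{(p\cdot u)^2}+\frac{c_3}{2}\fl{u_\mu u_\mu}\,.
\end{equation}
The term of first order in $V$ contributes
$-\frac12\res(8mY/\Omega)=4m^3\bar Y(-m^2)$ to the density of $R$. The term of
second order is $\frac14\res\tr(D_0^{-1}V)^2$. After the angular average it reads
\begin{equation}
\res\frac{(m^2+s/2)\fl{\Gamma_\mu\Gamma_\mu}
+\frac14g^2(m^2-s/2)\fl{u_\mu u_\mu}}{(s+m^2)^2}
=\frac12g^2m^2\fl{u_\mu u_\mu}\,.
\end{equation}
Hence
\begin{equation}
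R=\int d^4x\,\Bigl\{m^4+4m^3\Bigl(\frac\kappa8\fl{u_\mu u_\mu}-c_1\fl{\chi_+}\Bigr)
+O(q^4)\Bigr\}\,,\qquad
\kappa=c_2+4c_3+\frac{g^2}{m}\,.
\label{R2}
\end{equation}
The two operators are those of the lowest order action
$\frac{F^2}{4}\fl{u_\mu u_\mu-\chi_+}$. Up to a constant, adding $\eta R/4m^3$ to
$S$ only shifts its parameters,
\begin{equation}
\delta F^2=\tfrac12\eta\kappa\,,\qquad\delta(F^2M^2)=4\eta c_1M^2\,.
\end{equation}
For the lowest order action, write
\begin{equation}
M_\pi^2\big|_{\rm LL}=M^2f(L)\,,\qquad
L=\frac{M^2}{(4\pi F)^2}\ln\frac{\mu^2}{M^2}\,.
\end{equation}
Equation~(\ref{eps}) integrates to
$\varepsilon=-F^2M^2\bigl(1+\frac34\int_0^Lf^2\bigr)$, and the shifts give
$\delta L/L=\eta(4c_1-\kappa)/F^2$. We obtain
\begin{equation}
m_N\big|_{\rm LL}=m-4c_1M^2+\frac34(\kappa-4c_1)M^2Lf^2(L)
-3c_1M^2\int_0^Ldx\,f^2(x)+\ldots
\label{conj}
\end{equation}
The ellipsis collects the higher terms of $S$, of $R$ and of the fourth root. All
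are of order $M^4L^n$ or smaller. Graphs with $n+1$ loops start at order
$M^{2n+3}$, so eq.~(\ref{conj}) gives the complete coefficient of
$M^{2n+2}\ln^nM$ for every $n$.

This is the conjecture of Bijnens and Vladimirov.\footnote{See eq.~(10)
of~\cite{vb}, with the overall sign and the tree term fixed by table~1 of that
paper.} They denote the coefficient of $M^2L^{n-1}/m$ by $k_{2n}$. With
$f^2=\sum_nf_nL^n$,
\begin{equation}
k_{2n+4}=f_n\Bigl\{\frac34\bigl(g^2+(c_2+4c_3-4c_1)m\bigr)-\frac{3c_1m}{n+1}\Bigr\}\,.
\end{equation}
The pion mass logarithms are known to six loops~\cite{bkl},
\begin{equation}
f=1-\frac L2+\frac{17}{8}L^2-\frac{103}{24}L^3+\frac{24367}{1152}L^4
-\frac{8821}{144}L^5+\frac{1922964667}{6220800}L^6+\ldots\,,
\end{equation}
which gives
\begin{equation}
f_0,\ldots,f_6=1,\ -1,\ \frac92,\ -\frac{257}{24},\ \frac{460}{9},\
-\frac{186515}{1152},\ \frac{153149887}{194400}\,.
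\end{equation}
The case $n=0$ is the logarithm in the fourth order mass shift of SMF. The cases
$n=1,2,3$ reproduce the two--, three-- and four--loop results of~\cite{bv}. The
five--, six-- and seven--loop coefficients listed in~\cite{vb} rested on
conjectures and are now established. Higher powers of $g$ are absent because each
axial vertex brings one $u_\mu$ into $R$, and only two fit into eq.~(\ref{R2}).

We turn to the terms that the conjecture does not cover. As an example we take the
lowest order Lagrangian, i.e.\ all higher couplings vanish at the scale $\mu$, and
keep all powers of $1/m$. The density of $R$ then has dimension four and is an even
polynomial in $m$. Only the term of order $m^0$ is missing from eq.~(\ref{R2}).

At $m=0$ the two chiralities decouple, with connections
$\Gamma_\mu\pm\frac i2gu_\mu$. The curvature of $\Gamma_\mu$ is
$\frac14[u_\mu,u_\nu]$, and $\nabla_\mu u_\nu=\nabla_\nu u_\mu$. Both connections
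therefore have the field strength
${\cal F}_{\mu\nu}=\frac14(1-g^2)[u_\mu,u_\nu]$. The standard divergence of a
massless Dirac loop is
$\Trr\ln D=\frac13\int d^4x\,\fl{{\cal F}_{\mu\nu}{\cal F}_{\mu\nu}}$. So, exactly,
\begin{equation}
R=\int d^4x\,\Bigl\{m^4+\frac{g^2m^2}{2}\fl{u_\mu u_\mu}
-\frac{(1-g^2)^2}{96}\fl{[u_\mu,u_\nu][u_\mu,u_\nu]}\Bigr\}\,.
\end{equation}
Since eq.~(\ref{flowR}) is linear, we have to all loops
\begin{equation}
m_N^4\big|_{\rm LL}=m^4+3g^2m^2M^2Lf^2(L)+(1-g^2)^2M^4\sigma(L)\,,
\label{minimal}
\end{equation}
where $\sigma$ is a mesonic function that depends on neither $g$ nor $m$.

To find its first term, note that
\begin{equation}
\fl{[u_\mu,u_\nu][u_\mu,u_\nu]}=-\frac{8}{F^4}\Bigl\{
(\partial_\mu\vec\phi\cdot\partial_\mu\vec\phi\,)^2
-(\partial_\mu\vec\phi\cdot\partial_\nu\vec\phi\,)^2\Bigr\}+O(\phi^6)\,.
\end{equation}
Two iterations of eq.~(\ref{flowR}) amount to Wick contractions with
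$\partial_\mu\phi^a\partial_\nu\phi^b\to\delta^{ab}\delta_{\mu\nu}F^2M^2L/4$. The
two terms in braces give the factors 168 and 96. The operator thus becomes
$-36M^4L^2$, and $\sigma=\frac38L^2+O(L^3)$. To all orders in $1/m$, the two--loop
double logarithm of this Lagrangian consists of only two terms,
\begin{equation}
m_N\big|_{L^2}=\Bigl\{-\frac{3g^2M^2}{4m}
+\frac{3(1-2g^2-8g^4)M^4}{32m^3}\Bigr\}L^2\,.
\label{two}
\end{equation}
The second term is of order $M^8\ln^2M$. Its value at $g=0$ is confirmed by a
direct calculation in app.~\ref{app:check}.

\section{Summary and conclusions}
\label{sec:sum}

We have studied the nucleon pole of two--flavor HBCHPT at an arbitrary number of
loops, with the following results.
\begin{enumerate}
\item[i)] The Z--factor of SMF has its four defining properties at every order.
It is given by eq.~(\ref{Zrest}), and the relation between the Pauli and Dirac
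normalizations is exact.
\item[ii)] Neither $Z_N$ nor the S--matrix requires graphs with heavy sources.
This remains true after local redefinitions of the light field.
\item[iii)] The leading logarithms of $m_N$ reduce to those of the pion mass in a
purely mesonic theory, eq.~(\ref{master}). This holds for all low--energy
constants and all powers of $1/m$.
\item[iv)] At lowest order this proves the conjecture of Bijnens and Vladimirov.
For the lowest order Lagrangian, eq.~(\ref{minimal}) gives the dependence on $g$
and $m$ to all loops.
\end{enumerate}
We have not found a closed form for the logarithms of $Z_N$ itself. The odd powers
of $M$ in $m_N$ carry fewer logarithms than loops and are not determined by
eq.~(\ref{master}).

\appendix
\section{Proof of the identity $I_0=I_1+I_2$}
\label{app:id}

We first check that all operations are well defined. Near the mass shell
$p=\rho\,n$, with $n$ a real unit vector and $\rho$ close to $im$. The expanded
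propagators contain inverse powers of $\xi=n\cdot l/|l|$, all with the same $i0$
prescription. In a term of degree $-4$ in $l$, the number of factors $l_\mu$ and the
number of factors $1/(p\cdot l)$ have the same parity. Its angular average is
therefore a polynomial in $p_\mu$ and $1/p^2$. We expand $1/p^2$ around $-1/m^2$, so
the right--hand side of eq.~(\ref{flowD}) is a series of local covariant vertices.

Give weight one to $\phi$, $M$, $\Omega$ and each pion momentum, and weight zero to
$p_\mu$, $m$ and the couplings. In the chiral Lagrangian, $V$ has weight at least two
and the pion interactions have weight at least five. Nucleon and pion propagators have
weights $-1$ and $-2$. The operation $\dv{\ldots}$ raises the weight by four, and
$\res$ raises it by at least one. Each further vertex in a loop, taken with its
propagator, thus raises the weight by at least one. Hence the flow preserves the two
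bounds, and only finitely many terms contribute up to a given weight. It suffices to
prove eq.~(\ref{id}) term by term.

Let the two arcs carry the momenta $p$ and $p'=p+l$, and put $\Omega'=p'^2+m^2$. After
expansion in $M$ and the external momenta, a term of the integrand is a polynomial in
$p,p'$ divided by powers of $\Omega$, $\Omega'$ and $l^2$. For such a term $J(p,p')$,
\begin{align}
I_0&=\dv{\res_pJ(p,p+l)}\,,\nonumber\\
I_1&=\res_p\dv{J(p,p+l)}\,,\qquad
I_2=\res_{p'}\dv{J(p'-l,p')}\,.
\end{align}
In $I_1$ and $I_2$ the residue is taken at the mass shell only, since $1/p^2$ and
$1/p'^2$ have been expanded there. All three expressions are unchanged if $p$ and $p'$
in $J$ are subjected to the same $O(4)$ transformation. We may thus replace the
numerator by its $O(4)$ average, which is a polynomial in $\Omega$, $\Omega'$ and
$l^2$. This leaves
\begin{equation}
J=\Omega^{-n_1}\,\Omega'^{\,-n_2}\,(l^2)^{-n_3}\,,\qquad n_i\in\mathbb Z\,.
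\end{equation}

If $n_2\le0$, then $J(p,p+l)$ is a finite sum of products of a function of $p$ and a
function of $l$, so $I_0=I_1$. There is no pole at $\Omega'=0$, so $I_2=0$. The case
$n_1\le0$ is the same after a shift of $p$ in $I_0$.

All cases with $n_1,n_2\ge1$ are obtained by Taylor expanding
\begin{equation}
J=\frac{1}{(p^2+s_1)\,(p'^2+s_2)\,(l^2)^{n_3}}
\end{equation}
around $s_1=s_2=m^2$. At large $p$ the first two factors behave as $|p|^{-4}$, so
\begin{equation}
I_0=\dv{(l^2)^{-n_3}}\,.
\label{I0}
\end{equation}
For $I_1$ we need the angular averages of even negative powers of $\xi$. In four
dimensions they are generated by
\begin{equation}
\frac2\pi\int_{-1}^1d\xi\,\frac{\sqrt{1-\xi^2}}{\zeta-\xi}=2\zeta-2\sqrt{\zeta^2-1}\,.
\end{equation}
Near $\zeta=0$, on either side of the cut, the root equals $\pm i\sqrt{1-\zeta^2}$ and
is even. Comparing odd powers of $\zeta$ gives
\begin{equation}
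\overline{\xi^{-2}}=-2\,,\qquad\overline{\xi^{-4}}=\overline{\xi^{-6}}=\ldots=0\,.
\label{avg}
\end{equation}
With $E=p^2+l^2+s_2$, the second propagator is expanded as
\begin{equation}
\frac{1}{p'^2+s_2}=\sum_{j\ge0}\frac{(-E)^j}{(2p\cdot l)^{j+1}}\,.
\end{equation}
Terms with even $j$ contain odd powers of $|l|$ and do not contribute to
$\dv{\ldots}$. By eq.~(\ref{avg}) only $j=1$ survives among the others, and it gives
$E/(2p^2l^2)$. Taking the residue~(\ref{res}) at $p^2=-s_1$, and treating the other arc
in the same way, we find
\begin{equation}
I_1=\Bigl[\frac{l^2+s_2-s_1}{2\,(l^2)^{n_3+1}}\Bigr]_{\rm div}\,,\qquad
I_2=\Bigl[\frac{l^2+s_1-s_2}{2\,(l^2)^{n_3+1}}\Bigr]_{\rm div}\,.
\end{equation}
Their sum is eq.~(\ref{I0}), which completes the proof.

\section{A direct two--loop check}
\label{app:check}

We test eq.~(\ref{two}) at $g=0$ without using $R$. The only two--loop graph is then
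the sunset with two Weinberg--Tomozawa vertices. We return to Minkowski space, take the
nucleon at rest and set $M=1$. The energy integrations put both pions on shell, with
energies $\omega_1,\omega_2$ and total four--momentum $K$. With $w=\omega_1+\omega_2$,
\begin{equation}
\delta m=-\frac{3}{16F^4}\int_{k_1}\int_{k_2}
\frac{2m(\omega_1-\omega_2)^2+(4-K^2)\,w}{2mw-K^2}\,,\qquad
\int_k=\int\frac{d^{d-1}k}{(2\pi)^{d-1}\,2\omega}\,,
\end{equation}
where the integrand is to be expanded in $1/m$. Put $x=1+\omega_1\omega_2$ and
$W=(\omega_1^2-1)(\omega_2^2-1)/3$. After the angular average at $d=4$, the coefficient
of $m^{-3}$ in the integrand is
\begin{equation}
\frac{2(x^2+W)}{w^2}-\frac{4\omega_1\omega_2(x^3+3xW)}{w^4}\,.
\label{m3}
\end{equation}

The double pole of a two--loop graph is half the sum of its iterated one--loop poles.
The divergence of the pion bubble leaves a scaleless integral. The regions of large
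$k_1$ and of large $k_2$ contribute equally, so it suffices to take the latter once. Let
$\Delta=\int_k1$. The pole of $\int_k\omega^j$ is that of $\Delta$ times
\begin{equation}
-2,\ \ 1,\ \ \tfrac14,\ \ \tfrac18,\ \ \tfrac5{64}\qquad\text{for}\qquad j=-2,\,0,\,2,\,4,\,6\,.
\label{poles}
\end{equation}
There is no pole for odd $j$ or for $j<-2$. At large $\omega_2$, the coefficients of
$\omega_2^0$ and $\omega_2^{-2}$ in eq.~(\ref{m3}) are
\begin{equation}
-8\omega_1^4+\tfrac{20}{3}\omega_1^2-\tfrac23\,,\qquad
-80\omega_1^6+116\omega_1^4-\tfrac{128}{3}\omega_1^2+\tfrac83\,.
\end{equation}
By eq.~(\ref{poles}) they give $0$ and $\frac14$. The double pole is thus that of
$(0-2\cdot\frac14)\Delta^2$. Since $\Delta\to-F^2L$ for the leading logarithm, the mass
shift contains $3M^4L^2/(32m^3)$, in agreement with eq.~(\ref{two}).

\end{document}
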